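\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tcn}{tcn}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Tropical crossing numbers of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every trivalent graph is the skeleton of a nodal tropical plane curve, and the least number of nodes needed is its tropical crossing number. We prove that a graph of genus $g$ with $\ell$ leaf blocks needs at least $\frac23\ell^2-\ell+1-g$ nodes, whatever its edge lengths, with equality for an infinite family of planar graphs. It follows that almost every planar trivalent graph has quadratic tropical crossing number. We also give lower bounds for bridgeless and $3$-connected planar graphs, and show that every trivalent graph carries metrics that need $\frac49g^2-O(g)$ nodes.
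\end{abstract}

\maketitle

\section{Introduction}

A smooth tropical plane curve retracts onto a trivalent metric graph, called its skeleton. Many metric graphs do not arise in this way, even among those that are planar \cite{BJMS}. As in algebraic geometry, the remedy is to allow nodes. Cartwright, Dudzik, Manjunath, and Yao \cite{CDMY} proved that every trivalent metric graph $\Gamma$ is the skeleton of a nodal tropical plane curve. They defined the \emph{tropical crossing number} $\tcn(\Gamma)$ to be the least possible number of nodes, counted with multiplicity, and proved that
\begin{equation}\label{eq:upper}
\tcn(\Gamma)=O(g^2),
\end{equation}
where $g$ is the genus of $\Gamma$ \cite[Theorem 1.2]{CDMY}.

For a trivalent graph $G$ with no metric, $\tcn(G)$ denotes the minimum of $\tcn(\Gamma)$ over all choices of edge lengths on $G$. The study of this invariant was proposed in \cite[Research Project 11]{Mor}. Cape and Morrison \cite{CM} showed that it takes every positive integer value $d$, and does so on graphs with any prescribed ordinary crossing number up to $d$. They also computed it for the lollipop graph of genus $3$, and showed that it can grow quadratically in the number of vertices.

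In this paper we ask how large the tropical crossing number of a planar graph is. The ordinary crossing number is a lower bound for $\tcn$, but here it vanishes. Another lower bound comes from divisor theory: if $\Gamma$ has divisorial gonality $d>2$, then
\begin{equation}\label{eq:gonality}
\tcn(\Gamma)\geq \tfrac38(d-2)^2-g+\tfrac12
\end{equation}
by \cite[Proposition 3.6]{CDMY}. This shows that a chain of loops with generic edge lengths has quadratic tropical crossing number \cite[Theorem 1.3]{CDMY}. That example depends on its metric, since with other lengths the same graph needs no nodes at all \cite[\S 6]{BJMS}. Moreover, $d\leq (g+3)/2$ for every metric graph \cite{Baker}, so the right side of \eqref{eq:gonality} never exceeds $\frac{3}{32}g^2$.

Our main result is a sharp bound that holds for all edge lengths at once. A \emph{leaf block} of a graph is a $2$-edge-connected component that meets exactly one bridge; a loop is the simplest example. The \emph{sun} $S_\ell$ is the planar graph of genus $\ell+1$ obtained from a cycle of length $\ell$ by attaching to each vertex a bridge that ends in a loop.

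\begin{theorem}\label{thm:main}
If $G$ is a trivalent graph of genus $g$ with $\ell$ leaf blocks, then
\[
\tcn(G)\geq \tfrac23\ell^2-\ell+1-g.
\]
Equality holds for the sun $S_{3k}$ for every $k\geq1$; that is, $\tcn(S_{3k})=6k(k-1)$.
\end{theorem}

As far as we know, the suns are the first family whose tropical crossing numbers grow quadratically and are known exactly.

\begin{example}
Attach a loop to each leaf of a trivalent tree with $g$ leaves. The resulting graph $G$ has genus $g$, and Theorem \ref{thm:main} gives $\tcn(G)\geq\frac23g^2-2g+1$. For $g=3$ this recovers the fact that the lollipop graph needs a node \cite[Corollary 4.2]{CDMY}. Every metric on $G$ has gonality $2$, so \eqref{eq:gonality} does not apply to any of these graphs.
\end{example}

The theorem also determines the order of the tropical crossing number of a typical planar graph. Up to a constant factor, it is as large as that of any graph.

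\begin{corollary}\label{cor:random}
There are constants $c,C>0$ with the following property. For even $n$, let $G_n$ be chosen uniformly among the connected simple planar trivalent graphs on $n$ labelled vertices. With probability tending to $1$, every metric graph $\Gamma$ with underlying graph $G_n$ satisfies $cn^2\leq\tcn(\Gamma)\leq Cn^2$.
\end{corollary}

\begin{proof}
Consider $K_4$ with one edge subdivided and a pendant edge at the new vertex. This is the smallest \emph{cherry} in the sense of Noy, Requil\'e, and Ru\'e \cite{NRR}. They prove that the number of copies of a fixed cherry in a random labelled cubic planar graph has mean asymptotic to a positive multiple of $n$ and variance $O(n)$. They also prove that such a graph is connected with positive limiting probability. By Chebyshev's inequality there is therefore a $c'>0$ such that $G_n$ has at least $c'n$ leaf blocks with probability tending to $1$. Since $g=n/2+1$, the claim follows from Theorem \ref{thm:main} and \eqref{eq:upper}.
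\end{proof}

Bridges are not the only cause of large tropical crossing numbers.

\begin{theorem}\label{thm:connected}
There is a constant $c>0$ such that each of the following exists for infinitely many $g$:
\begin{itemize}
\item[(a)] a bridgeless planar trivalent graph $G$ of genus $g$ with $\tcn(G)\geq cg^2$;
\item[(b)] a $3$-connected planar trivalent graph $G$ of genus $g$ with $\tcn(G)\geq cg^{3/2}$.
\end{itemize}
\end{theorem}

Part (a) has the largest order allowed by \eqref{eq:upper}. We do not know whether the exponent in part (b) is optimal. If we may choose the metric, then no hypothesis on the graph is needed.

\begin{theorem}\label{thm:metric}
Let $\Gamma$ be a trivalent metric graph of genus $g$, and let $T$ be a spanning tree of $\Gamma$. If every edge outside $T$ is longer than $4g^2$ times the total length of $T$, then
\[
\tcn(\Gamma)\geq \tfrac49g^2-\tfrac{11}{3}g+1.
\]
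\end{theorem}

Our proofs begin, as does that of \eqref{eq:gonality}, by trading nodes for interior lattice points of the Newton polygon. We then study the rays of the curve, which make up the boundary of this polygon. Section \ref{section:background} collects the facts we need from tropical and convex geometry. In Section \ref{section:rays} we show that the polygon is large whenever the rays contain many disjoint sets of positive area. In Section \ref{section:combinatorial} we find subgraphs that force rays to appear, and prove Theorems \ref{thm:main} and \ref{thm:connected}. In Section \ref{section:metric} we show that long edges have the same effect, and prove Theorem \ref{thm:metric}.

\section{Background and definitions}\label{section:background}

A \emph{trivalent graph} is a finite connected graph in which every vertex has valence $3$. Loops and multiple edges are allowed, and a pair of parallel edges is called a \emph{bi-edge}. The \emph{genus} $g\geq2$ is the first Betti number, so there are $2g-2$ vertices. A \emph{metric graph} has in addition a positive length $\len(e)$ on each edge $e$.

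We follow the conventions of \cite[\S 2]{CDMY}. A \emph{nodal tropical plane curve} is a finite union of segments and rays of rational slope in $\mathbb{R}^2$ that branches only in the following two ways.
\begin{itemize}
\item At a \emph{vertex}, three pieces meet. Their primitive outgoing directions sum to zero, and any two of them have determinant $\pm1$.
\item At a \emph{node}, two straight pieces cross. If their primitive directions are $u$ and $v$, the node has multiplicity $|\det(u,v)|$.
\end{itemize}
The word \emph{direction} will always refer to a primitive integer vector. A segment with direction $v$ and displacement $\lambda v$ has length $\lambda$.

Separating the two branches at every node gives a graph $\widetilde\Gamma$ with unbounded ends, together with a map $\varphi\colon\widetilde\Gamma\to\mathbb{R}^2$. The curve is an \emph{immersion} of a trivalent metric graph $\Gamma$ if $\widetilde\Gamma$ consists of $\Gamma$ with trees attached. Since $\widetilde\Gamma$ is trivalent, each tree is attached by one of its edges to an interior point of an edge of $\Gamma$. We say that the rays of the tree are \emph{based} at this point. Each edge of $\Gamma$ maps to a polygonal path, which bends exactly where rays are based.

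In \cite{Mor} only nodes of multiplicity one are allowed. Our lower bounds remain valid under that convention, but the construction for the suns uses nodes of higher multiplicity.

Let $S$ be a multiset of nonzero integer vectors with sum zero. Placing them head to tail in counterclockwise order of angle traces out a convex lattice polygon $P(S)$, possibly degenerate. Every balanced weighted one-dimensional rational polyhedral complex in $\mathbb{R}^2$ is defined by a tropical polynomial, and is dual to a subdivision of its Newton polygon \cite[\S\S 3.1, 3.3]{MS}. We always rotate the Newton polygon by a quarter turn, so that it becomes $P(R)$, where $R$ is the multiset of directions of the rays, counted with weight. The duality has two consequences that we will use. If the complement of the complex has a bounded component, then $P(R)$ has an interior lattice point. Also, the direction of any edge of the complex is the difference of two points of $P(R)$.

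Whenever an immersion is under discussion, $R$ denotes its multiset of ray directions and $\Delta=P(R)$ its Newton polygon. We write $A$ for the area of $\Delta$, $i$ for its number of interior lattice points, and $b=|R|$ for its number of boundary lattice points.

\begin{proposition}[Proposition 3.2 in \cite{CDMY}]\label{prop:nodes}
An immersion of a graph of genus $g$ has exactly $i-g$ nodes, counted with multiplicity.
\end{proposition}

In particular $i\geq g\geq2$. Pick's theorem and Scott's inequality \cite{Scott} give
\begin{equation}\label{eq:pick}
i=A-\tfrac{b}{2}+1,\qquad b\leq 2i+7.
\end{equation}

We now turn to convex geometry. For a compact convex set $K\subset\mathbb{R}^2$ and a vector $u$, put
\[
h_K(u)=\max_{z\in K}\det(z,u).
\]
The mixed area of $P(S)$ and $K$ is $\frac12\sum_{u\in S}h_K(u)$. Minkowski's inequality \cite[\S 7.2]{Sch} therefore reads
\begin{equation}\label{eq:minkowski}
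\sum_{u\in S}h_K(u)\geq 2\sqrt{\area(P(S))\area(K)},
\end{equation}
with equality when $K$ is a translate of $P(S)$. We also need two classical properties of the centroid, due to Winternitz and Minkowski respectively; see \cite{BF,Gru}.

\begin{proposition}\label{prop:centroid}
Let $K$ be a planar convex body with centroid at the origin.
\begin{itemize}
\item[(i)] Every closed half-plane bounded by a line through the origin contains at least $\frac49$ of the area of $K$.
\item[(ii)] For every $u$ we have $h_K(u)\geq\frac13\bigl(h_K(u)+h_K(-u)\bigr)$.
\end{itemize}
\end{proposition}

Let $\Delta_0$ be the translate of $\Delta$ with centroid at the origin, and write $h=h_{\Delta_0}$. Following the function $\det(\cdot,u)$ once around the boundary of $\Delta_0$ shows that
\begin{equation}\label{eq:width}
w(u):=h(u)+h(-u)=\tfrac12\sum_{r\in R}|\det(r,u)|.
\end{equation}
The minimum $w$ of $w(u)$ over nonzero integer vectors $u$ is the \emph{lattice width} of $\Delta$. By the equality case of \eqref{eq:minkowski} and Proposition \ref{prop:centroid}(ii),
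\begin{equation}\label{eq:total}
2A=\sum_{r\in R}h(r),\qquad h(r)\geq \frac w3\ \text{ for all } r\in R,\qquad\text{and hence}\qquad A\geq \frac{bw}{6}.
\end{equation}

\section{Sets of rays and their areas}\label{section:rays}

Equation \eqref{eq:total} divides the area of $\Delta$ among the rays. In this section we bound the share taken by a set of rays in terms of a polygon built from that set alone.

\begin{definition}
Let $S\subset R$ be a set of rays, and let $s=-\sum_{r\in S}r$. Put $P_S=P(S\cup\{s\})$ if $s\neq0$, and $P_S=P(S)$ otherwise. The \emph{area} of $S$ is $a(S)=\area(P_S)$.
\end{definition}

The number $a(S)$ is a multiple of $\frac12$, and it is positive exactly when $S$ contains two rays that are not parallel. The first part of the next lemma is an isoperimetric inequality in a half-plane, in the manner of Dido's problem: the half-plane is chosen so that the closing side $s$ costs nothing.

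\begin{lemma}\label{lemma:share}
For every $S\subset R$ we have
\[
\sum_{r\in S}h(r)\geq\tfrac43\sqrt{A\,a(S)}.
\]
Moreover, for every $u$, the sum $\sum_{r\in S}|\det(r,u)|$ is at least the length of the interval $\det(P_S,u)$.
\end{lemma}

\begin{proof}
Let $K=\{z\in\Delta_0:\det(z,s)\leq0\}$. Then $\area(K)\geq\frac49A$ by Proposition \ref{prop:centroid}(i), or trivially if $s=0$. We have $h_K(s)\leq 0$ and $h_K\leq h$. Thus \eqref{eq:minkowski} gives
\[
\sum_{r\in S}h(r)\geq h_K(s)+\sum_{r\in S}h_K(r)\geq2\sqrt{a(S)\cdot\tfrac49A}.
\]
For the second claim, note that the vectors of $S$ form a path along the boundary of $P_S$ that visits every vertex.
\end{proof}

\begin{proposition}\label{prop:many}
Let $R_1,\ldots,R_\ell$ be disjoint sets of rays. Then
\begin{equation}\label{eq:sum}
\sqrt A\geq\tfrac23\sum_{j=1}^{\ell}\sqrt{a(R_j)}.
\end{equation}
If $\ell\geq6$ and $a(R_j)\geq\alpha>0$ for all $j$, then $i\geq\frac49\alpha\,\ell(\ell-6)+1$.
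\end{proposition}

\begin{proof}
Since $h\geq0$, equation \eqref{eq:total} and Lemma \ref{lemma:share} give $2A\geq\frac43\sqrt A\sum_j\sqrt{a(R_j)}$, which is \eqref{eq:sum}. Under the further hypotheses we get $A\geq\frac49\alpha\ell^2$. Each $P_{R_j}$ is then a two-dimensional lattice polygon, so $\det(P_{R_j},u)$ has length at least $1$ for every nonzero integer vector $u$. By \eqref{eq:width} and Lemma \ref{lemma:share} we have $w\geq\ell/2$, and so $b\leq12A/\ell$ by \eqref{eq:total}. Pick's theorem now gives $i\geq A(1-6/\ell)+1$, and the claim follows.
\end{proof}

\section{Combinatorial obstructions for planar graphs}\label{section:combinatorial}

We now describe three kinds of subgraph on which rays must be based, regardless of the edge lengths. We begin with leaf blocks.

\begin{lemma}\label{lemma:leaf}
In any immersion, let $S$ be the set of rays based on a leaf block $B$. Then $P_S$ has an interior lattice point, $|S|\geq2$, and $a(S)\geq\frac12(|S|+1)$.
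\end{lemma}

\begin{proof}
Let $s$ be the direction in which the bridge leaves $B$. Keep $B$ and the trees attached to it, and replace the rest of the curve by a single ray in direction $s$. The image in $\mathbb{R}^2$, with weights added where pieces overlap, is a balanced complex. Its ray directions are $S\cup\{s\}$, so these sum to zero and its Newton polygon is $P_S$.

Every vertex of $B$ has valence at least $2$ in $B$, so $B$ contains a cycle. The map $\varphi$ is locally injective on this cycle, so the image of the cycle is not a tree, and contains a simple closed curve. The complement of our complex thus has a bounded component, and $P_S$ has an interior lattice point. As $s$ and the members of $S$ are primitive, $P_S$ has exactly $|S|+1$ boundary lattice points. Hence $|S|+1\geq3$, and Pick's theorem gives the bound on $a(S)$.
\end{proof}

With \eqref{eq:sum}, this lemma already shows that $\ell$ leaf blocks force $A\geq\frac23\ell^2$. To get the exact bound on $i=A-\frac b2+1$, we must show that each ray beyond the first $2\ell$ adds at least $\frac12$ to the area.

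\begin{proposition}\label{prop:lower}
Every immersion of a graph with $\ell$ leaf blocks has $i\geq\frac23\ell^2-\ell+1$.
\end{proposition}

\begin{proof}
For $\ell\leq2$ this follows from $i\geq2$, so assume $\ell\geq3$. Let $R_j$ be the set of rays based on the $j$th leaf block. These sets are disjoint. Put
\[
b_j=|R_j|,\qquad t_j=\sqrt{\tfrac12(b_j+1)},\qquad \tau=\sqrt{\tfrac32},\qquad \sigma=\tfrac23\ell\tau,\qquad \rho=\sqrt A .
\]
Then $\sigma^2=\frac23\ell^2$ and $\tau\leq\sigma/2$. By Lemma \ref{lemma:leaf} we have $b_j\geq2$ and $\sqrt{a(R_j)}\geq t_j\geq\tau$.

Suppose that $i<\sigma^2-\ell+1$. By Scott's inequality,
\[
b_j+1\leq b-2(\ell-1)+1\leq 2i-2\ell+10<2\sigma^2-4\ell+12\leq2\sigma^2,
\]
so $t_j<\sigma$ for every $j$. By \eqref{eq:sum} we also have $\rho\geq\sigma+\frac23(t_j-\tau)$. Therefore
\begin{equation}\label{eq:slack}
2(\rho+\sigma)-3(t_j+\tau)\geq4\sigma-\tfrac53t_j-\tfrac{13}3\tau\geq\bigl(4-\tfrac53-\tfrac{13}6\bigr)\sigma>0.
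\end{equation}
Let $\theta=\rho/(\rho+\sigma)$. Since $t_j^2-\tau^2=\frac12(b_j-2)$, Lemma \ref{lemma:share} and \eqref{eq:slack} give
\[
\sum_{r\in R_j}h(r)\geq\tfrac43\rho\, t_j=\tfrac43\rho\tau+\frac{2\rho\,(b_j-2)}{3(t_j+\tau)}\geq\tfrac43\rho\tau+\theta(b_j-2).
\]

Next consider the rays that lie in no $R_j$. Each $P_{R_j}$ has an interior lattice point, so $\det(P_{R_j},u)$ has length at least $2$ for every nonzero integer vector $u$. Thus $w\geq\ell\geq3$ by \eqref{eq:width} and Lemma \ref{lemma:share}. By \eqref{eq:total}, each remaining ray has $h(r)\geq1>\theta$.

Summing over all rays, we obtain
\[
2\rho^2\geq\tfrac43\rho\tau\ell+\theta(b-2\ell)=2\rho\sigma+\theta(b-2\ell).
\]
Subtracting $2\rho\sigma$ and dividing by $2\theta$ gives $\rho^2-\sigma^2\geq\frac b2-\ell$. By Pick's theorem, $i=\rho^2-\frac b2+1\geq\sigma^2-\ell+1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:sun}
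For every $k\geq1$, some metric on $S_{3k}$ has an immersion with $i=6k^2-3k+1$.
\end{proposition}

\begin{proof}
Let $u_0=(1,0)$, $u_1=(0,1)$, and $u_2=(-1,-1)$, with indices read modulo $3$, and let $s_j=u_j-u_{j+1}$. The vectors $s_0,s_1,s_2$ are primitive and sum to zero. We have $\det(u_j,u_{j+1})=1$ and $\det(s_j,s_{j+1})=3$.

We first draw the central cycle. For $j\in\mathbb{Z}/3k\mathbb{Z}$ choose a real number $c_j$ close to $1$. Let $L_j$ be the line $\det(z,u_j)=c_j$, and let $p_j=L_j\cap L_{j+1}$. If all $c_j$ were equal to $1$, the points $p_j$ would run $k$ times counterclockwise around a triangle. So for $c_j$ close to $1$, the vector $p_j-p_{j-1}$ is a positive multiple of $u_j$. Join consecutive points $p_j$ by segments, and attach a ray in direction $s_j$ at $p_j$. The outgoing directions at $p_j$ are $-u_j$, $u_{j+1}$, and $s_j$, as required of a vertex.

For $k=1$ this is a smooth curve. For $k\geq2$ we check that it is nodal when the $c_j$ are generic. The ray at $p_j$ lies on the line $\det(z,s_j)=c_j-c_{j+1}$. We thus have $6k$ lines, whose constant terms are the linear forms $c_j$ and $c_j-c_{j+1}$. Any two of these forms are linearly independent, and the only dependent triples are $\{c_j,c_{j+1},c_j-c_{j+1}\}$. A coincidence of two lines, or a common point of three, imposes a linear relation on their constant terms. So for generic $c_j$ the lines are distinct, and the only concurrent triples are those that define the $p_j$.

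We now put a loop on each of the $3k$ rays in turn. On the ray from $p_j$, choose a point $q$ beyond all its nodes, such that the lines through $q$ in directions $s_{j+1}$ and $s_{j+2}$ contain no vertex or node of the current curve. Delete the part of the ray beyond $q$. Add the triangle with vertices
\[
q,\qquad q-\varepsilon u_{j+1},\qquad q+\varepsilon u_j,
\]
a ray in direction $-s_{j+1}$ at its second vertex, and a ray in direction $-s_{j+2}$ at its third. The outgoing directions at the three new vertices are
\[
\{u_j,\,-u_{j+1},\,-s_j\},\qquad\{u_{j+1},\,-u_{j+2},\,-s_{j+1}\},\qquad\{u_{j+2},\,-u_j,\,-s_{j+2}\},
\]
and each triple satisfies the vertex conditions. For small $\varepsilon>0$ the triangle meets the old curve only at $q$, and the new rays cross it transversally, away from its vertices and nodes. The curve therefore remains nodal.

The final curve is an immersion of a metric on $S_{3k}$. It has $2k$ rays in each of the directions $-s_0,-s_1,-s_2$, and no others. Its Newton polygon is a triangle with $A=\frac32(2k)^2=6k^2$ and $b=6k$, so $i=6k^2-3k+1$.
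\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality follows from Propositions \ref{prop:nodes} and \ref{prop:lower}. For $S_{3k}$ we have $\ell=3k$ and $g=3k+1$, so it reads $\tcn(S_{3k})\geq6k^2-6k$. The immersion in Proposition \ref{prop:sun} has exactly $i-g=6k^2-6k$ nodes.
\end{proof}

Our other two subgraphs can occur in graphs with no bridges.

\begin{definition}
A \emph{tripod} is a subgraph consisting of three disjoint bi-edges, one further vertex, and an edge from that vertex to each bi-edge. A pair of \emph{linked triangles} is a subgraph consisting of two disjoint $3$-cycles, an edge between them, one further vertex, and an edge from that vertex to each $3$-cycle.
\end{definition}

\begin{lemma}\label{lemma:tripod}
In any immersion, the rays based on a tripod include two that are not parallel.
\end{lemma}

\begin{proof}
Suppose not. After a change of coordinates in $\mathrm{GL}_2(\mathbb{Z})$, every ray based on the tripod is vertical. By balancing, every edge of a tree attached to the tripod is vertical. As no vertex has two parallel directions, each such tree is a single ray. Where this ray is attached, the direction of an edge of the tripod changes from $(p,q)$ to $(p,q\pm1)$, and the determinant condition forces $|p|=1$. Hence the first coordinate $p$ of the direction is constant along each oriented edge of the tripod, and the edge is straight unless $|p|=1$.

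Let $v$ be the central vertex, and let $x$ be its neighbor on one of the bi-edges. Orient the two edges of this bi-edge away from $x$, and let $p$ and $p'$ be their first coordinates. The two edges have the same horizontal displacement, and they cannot both be vertical at $x$. So $p$ and $p'$ are nonzero and have the same sign. They also cannot both be straight, since they would then leave $x$ in the same direction. We may therefore assume $|p|=1$.

By balancing at $x$, the first coordinate of the edge $vx$ has absolute value $m=|p|+|p'|\geq2$. This edge is thus straight, with direction $\pm(m,q)$ for some $q$. At $x$ it has determinant $\pm1$ with a vector whose first coordinate is $\pm1$, and so $q\equiv\pm1\pmod m$.

It follows that the three edges at $v$ have directions $\pm(m_j,q_j)$, where $m_j\geq2$ and $q_j\equiv\pm1\pmod{m_j}$. By balancing we may number them so that $m_1=m_2+m_3$. The condition $m_1q_2-m_2q_1=\pm1$ gives $m_2\equiv\pm1\pmod{m_1}$. This is impossible, because $2\leq m_2\leq m_1-2$.
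\end{proof}

\begin{lemma}\label{lemma:linked}
In any immersion, at least one ray is based on each pair of linked triangles.
\end{lemma}

\begin{proof}
Suppose not, so that all edges of the subgraph are straight. Each $3$-cycle then maps to a triangle. Let $v_1,v_2,v_3$ be the directions of its sides, taken counterclockwise. Then $\det(v_1,v_2)=\det(v_2,v_3)=\det(v_3,v_1)=1$, which forces $v_1+v_2+v_3=0$. The three edges leaving the triangle have directions $v_1-v_2$, $v_2-v_3$, and $v_3-v_1$. These are congruent modulo $3\mathbb{Z}^2$; for instance, $(v_1-v_2)-(v_2-v_3)=-3v_2$.

Let $\xi$ and $\xi'$ be the classes obtained in this way from the two triangles. The edge between the triangles shows that $\xi'=-\xi$. At the remaining vertex of the subgraph, two outgoing directions are congruent to $-\xi$ and $\xi$. Their determinant is divisible by $3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
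For (a), take the graph of a prism with $\ell\geq6$ vertices, and insert two bi-edges in series into each edge. The result $G$ is planar, trivalent, and bridgeless, of genus $g=\frac72\ell+1$. Each original vertex is the center of a tripod, and these tripods are disjoint. By Lemma \ref{lemma:tripod}, Proposition \ref{prop:many} applies to every immersion with $\alpha=\frac12$. Thus
\[
\tcn(G)\geq\tfrac29\ell(\ell-6)-\tfrac72\ell,
\]
which is at least $cg^2$ for a suitable $c>0$ and all large $\ell$.

For (b), let $k\geq3$, and let $H$ be the Cartesian product of a cycle on $k$ vertices with a path on $k$ vertices. It is planar and $3$-connected, so it is the graph of a $3$-polytope. Truncating all vertices gives a simple polytope with $n=4k^2-2k$ vertices. Truncate each of these $n$ vertices, and then truncate two of the three vertices that replace it. The graph $G$ of the resulting simple polytope is planar, trivalent, and $3$-connected, of genus $g=\frac72n+1$. It contains $n$ disjoint pairs of linked triangles, so every immersion has $b\geq n$ by Lemma \ref{lemma:linked}.

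We claim that every immersion also has $w\geq k$. Fix a nonzero integer vector $u$, and let $f=\det(\varphi(\cdot),u)$ on $\widetilde\Gamma$. By balancing, the sum of the absolute slopes of $f$ over a generic level set does not depend on the level. At a very high level it equals $\sum_{r\in R}\max(\det(r,u),0)=w(u)$. So a generic level set has at most $w(u)$ points.

The graph $G$ contracts onto $H$. The $k$ copies of the cycle in $H$ therefore lift to disjoint connected subgraphs $X_1,\ldots,X_k$ of $G$, and the $k$ copies of the path lift to disjoint connected subgraphs $Y_1,\ldots,Y_k$, with every $X_j$ meeting every $Y_m$. The sets $f(X_j\cup Y_m)$ are closed intervals that intersect pairwise, so they share a point $t$. Either every $X_j$ or every $Y_m$ meets $f^{-1}(t)$; say every $X_j$ does.

Each $X_j$ contains a point of $f^{-1}(t)$ from which $f$ increases in some direction of $\widetilde\Gamma$. Indeed, every vertex of $\widetilde\Gamma$ has such a direction, as does every point on a segment where $f$ is not constant. From a point on a segment where $f$ is constant, we may move to an endpoint. We obtain $k$ distinct points in this way, so the level sets slightly above $t$ have at least $k$ points. This proves the claim.

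By \eqref{eq:total} and Pick's theorem, $i\geq\frac16b(w-3)+1\geq\frac16n(k-3)+1$. Hence $\tcn(G)\geq\frac16n(k-24)$. Since $n$ and $g$ have order $k^2$, this proves (b).
\end{proof}

\section{Metric obstructions}\label{section:metric}

A long edge whose endpoints are close together must turn around, much as a loop does. The following lemma makes this precise.

\begin{lemma}\label{lemma:long}
Fix an immersion of $\Gamma$. Let $e$ be an edge whose endpoints are at distance $\delta$ in $\Gamma$, and let $S$ be the set of rays based on $e$. If $\len(e)>4A\delta$, then $a(S)\geq1$.
\end{lemma}

\begin{proof}
If $d$ and $d'$ are directions of edges of the curve, then $\Delta$ contains a segment with displacement $d$ and one with displacement $d'$. The convex hull of these segments has area at least $\frac12|\det(d,d')|$. Thus
\begin{equation}\label{eq:det}
|\det(d,d')|\leq2A.
\end{equation}

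Let $v_1,\ldots,v_k$ be the successive directions along $e$, from one endpoint $x$ to the other endpoint $y$, and let $Q=\conv(v_1,\ldots,v_k)$. We claim that $0\in Q$. Suppose not. We first find a vector $u$, which is either a direction of the curve or a difference of two such directions, with $\det(v_j,u)\geq1$ for all $j$. If $k=1$, take for $u$ the direction of another edge at $x$, with a suitable sign. If $k\geq2$, then $\det(v_1,v_2)=\pm1$, so $Q$ lies in no line through the origin. Hence some line through two vertices of $Q$ bounds a closed half-plane that contains $Q$ and misses the origin. Take for $u$ the difference of these two vertices, in a suitable order.

Now compute $\det(\varphi(y)-\varphi(x),u)$ in two ways. Along $e$, we find that it is at least $\len(e)$. Along a shortest path from $x$ to $y$, we find by \eqref{eq:det} that it is at most $4A\delta$. This contradiction proves the claim.

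It follows that $k\geq2$ and that $Q$ contains the triangle $\conv(0,v_1,v_2)$, of area $\frac12$. The containment is strict, since no $v_j$ is zero and so $0$ is not a vertex of $Q$. As $Q$ is a lattice polygon, $\area(Q)\geq1$.

By balancing, the rays based at the $j$th bend of $e$ sum to $v_j-v_{j+1}$. So $S$ can be ordered in such a way that every $v_1-v_j$ is one of its partial sums. If $a(S)=0$, these partial sums are collinear. If $a(S)=\frac12$, then $S$ consists of two or three sides of a lattice triangle of area $\frac12$, and the partial sums are the vertices of a triangle of area $\frac12$. Both cases contradict $\area(Q)\geq1$, so $a(S)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
For $g\leq6$ the stated bound is negative, so assume $g\geq7$. By Proposition \ref{prop:nodes}, we must show that every immersion has $i\geq\frac49g(g-6)+1$. Suppose that one does not. Then \eqref{eq:pick} gives $A\leq2i+\frac52<g^2$. The endpoints of each of the $g$ edges outside $T$ are joined by a path in $T$, so Lemma \ref{lemma:long} applies to all of these edges. We obtain $g$ disjoint sets of rays, each of area at least $1$. Proposition \ref{prop:many} then gives $i\geq\frac49g(g-6)+1$, a contradiction.
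\end{proof}

\begin{example}
For $g\geq3$, take two isometric paths on $g-1$ vertices. Join corresponding vertices by rungs, and double the rung at each end. For any lengths on the rungs, exchanging the two paths is an involution whose quotient is a tree. This bridgeless metric graph of genus $g$ is therefore hyperelliptic, and has gonality $2$ \cite[Theorem 1.3]{Chan}. Let $T$ consist of the two paths and one rung, and make the other rungs long. By Theorem \ref{thm:metric}, the tropical crossing number is at least $\frac49g^2-\frac{11}3g+1$. For large $g$ this exceeds the bound that \eqref{eq:gonality} gives for a graph of maximal gonality.
\end{example}

\end{document}
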